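# Covering a sphere by random caps, uniformly in the dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bürgisser, Cucker and Lotz gave an upper bound for the probability that $n$ random caps smaller than a hemisphere fail to cover $S^m$. We improve it by an exponential factor and prove a lower bound whose exponent has the same order around the covering threshold. For every fixed radius, this determines the mean covering density up to $O(m/\log m)$. We also prove a Gumbel limit law in growing dimension, and show that the classical centering remains valid exactly when $m=o(\log(1/\alpha))$, where $\alpha$ is the radius.

## 1. Results

Let $m\ge2$ and $0<\alpha<\pi/2$. Let $a_1,a_2,\dots$ be independent with the uniform law $\sigma$ on $S^m$. Write $d$ for geodesic distance. The closed cap $B(x,\beta)$ has measure
$$\lambda(\beta)=c_m\int_0^\beta\sin^{m-1}t\,dt,\qquad c_m=\frac{\Gamma(\frac{m+1}2)}{\sqrt\pi\,\Gamma(\frac m2)}.$$
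Let $N$ be the least $n$ such that $B(a_1,\alpha),\dots,B(a_n,\alpha)$ cover $S^m$. Put
$$p=p(n,\alpha)=\mathbb P(N>n),\qquad \lambda=\lambda(\alpha),\qquad \kappa=\sqrt m\cot\alpha,\qquad \ell=\log\kappa .$$

### Previous work

For $n>m$, the main theorem of Bürgisser, Cucker and Lotz [BCL, Theorem 1.1] states that
$$p\le p_0+U. \tag{1}$$
Here $p_0=2^{1-n}\sum_{j\le m}\binom{n-1}j$ is Wendel's probability that the points lie in a hemisphere, $U=U(\alpha)=\int_\alpha^{\pi/2}u(\beta)\,d\beta$, and
$$u(\beta)=\binom n{m+1}(m+1)2^{1-m}c_m\,\sin^{m^2-1}\beta\,(1-\lambda(\beta))^{n-m-1}.$$

For fixed $m$ and $\alpha\to0$, Janson [J] proved a Gumbel law for $N$. See Hall [H] for the torus and Penrose–Yang [PY] for convergence rates. In growing dimension, the best results I know are the following.

* Bonnet and O'Reilly [BO] found first-order asymptotics for the covering radius.
* When $m\to\infty$ with $\kappa$ fixed, the problem is the negative spherical perceptron. Montanari, Zhong and Zhou [MZZ] located its threshold at $n\lambda=(1+o(1))m\log\kappa$ as $\kappa\to\infty$. The preprints [O] give a variational free energy formula and a sharp threshold at $\kappa=1$.
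* For balls in suitable flat $m$-tori, Bukh, Gao, Liu, Pikhurko and Sun [BG] placed the threshold density between $\frac12m\log m-(1+o(1))m\log\log m$ and $(\frac12+o(1))m\log m$.
* For Poisson polytopes of growing dimension, Calka and Dadoun [CD] proved a Gumbel law for the minimum of the support function over a subspace of fixed dimension.

### New results

For large $\kappa$, let $\Lambda_*$ be the root greater than $m$ of
$$\frac2{m!}\Big(\frac{\Lambda_*\,m\cot\alpha}{2c_m}\Big)^me^{-\Lambda_*}=1. \tag{2}$$
Below, $c,C,\kappa_0,m_0$ are positive absolute constants.

**Theorem 1.** Let $\kappa\ge\kappa_0$ and $n>m$.

(a) If $m\ge m_0$ and $n\lambda\ge Cm$, then $p\le p_0+e^{-cm^2/(n\lambda)}\,U$.

(b) For all $m\ge2$, $\ p\ge\min\{\frac12,\ p_0+c\,e^{-Cm/\ell}\,U\}$.

The two exponents have the same order whenever $n\lambda\asymp m\ell$. This range contains the threshold and all probabilities down to $\kappa^{-O(m)}$.

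**Theorem 2.** For all $m\ge2$ and $\kappa\ge\kappa_0$,
$$\Lambda_*-Cm/\ell-C\ \le\ \lambda\,\mathbb EN\ \le\ \Lambda_*-cm/\ell+C .$$

**Theorem 3.** Let $\mathbb P(\mathsf G\le t)=\exp(-e^{-t})$. Along any sequence $(m,\alpha)$ with $\kappa^2/\log m\to\infty$,
$$\lambda(N-\mathbb EN)\Rightarrow\mathsf G-\mathbb E\mathsf G .$$
Along such a sequence, $\lambda N-\Lambda_*\Rightarrow\mathsf G$ if and only if $m/\ell\to0$, that is, if and only if $\alpha\to0$ and $m=o(\log(1/\alpha))$.

**Corollary 4.** (a) For fixed $\alpha$ and $m\to\infty$, $N$ has Gumbel fluctuations on the scale $1/\lambda$, and
$$\lambda\,\mathbb EN=\frac m2\log m+m\log\log m+m\log\Big(e\sqrt{\tfrac\pi8}\cot\alpha\Big)+\frac{2m\log\log m}{\log m}+O_\alpha\Big(\frac m{\log m}\Big).$$

(b) Fix a sufficiently large $\kappa$. Let $G_1,\dots,G_n$ be independent standard Gaussian vectors in $\mathbb R^{m+1}$, where $m\to\infty$ and $n/m\to\varrho$. Let $\Phi$ be the normal distribution function, and put
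$$f(\ell)=\ell+\log\ell+1+\tfrac12\log\tfrac\pi2+\frac{\log\ell}\ell .$$
Consider the probability that some unit vector $x$ satisfies $\langle G_i,x\rangle\ge-\kappa$ for all $i$. It tends to $1$ if $\varrho\,\Phi(-\kappa)\le f(\ell)-C/\ell$, and to $0$ if $\varrho\,\Phi(-\kappa)\ge f(\ell)+C/\ell$.

The upper bounds in Corollary 4 can also be extracted from (1). The matching lower bounds are new. I do not determine the coefficient of $m/\ell$ in Theorem 2, and the theorems require $\kappa$ to be large.

**Method.** The quantity $U$ counts local maxima of the distance to the sample, and in high dimension one hole can contain many of them. We compare holes with local maxima through the support function of the polar polytope. The main new step is a Green identity for this function (Section 6).

The polar formulation also appears in [MZZ]. Showing that solutions cluster by counting pairs follows Mézard–Mora–Zecchina and Achlioptas–Ricci-Tersenghi. The Jensen smoothing in Section 5 is familiar from PAC-Bayesian bounds. Proposition 12 adapts the Chen–Stein method.

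We often use Lévy's inequality: a $1$-Lipschitz function on $S^{m-1}$ deviates from its median by more than $t$ with probability at most $Ce^{-cmt^2}$. Null events are ignored.

## 2. Critical caps

Fix $n$, and put
$$D(x)=\min_{i\le n}d(x,a_i),\qquad K=\{X\in\mathbb R^{m+1}:\langle a_i,X\rangle\le1\text{ for all }i\le n\}.$$
Any $m+1$ sample points lie on the boundary of a unique cap $B(x,\beta)$ with $\beta<\pi/2$. Distinct subsets give distinct radii. Write the points as $x\cos\beta+b_j\sin\beta$, with unit vectors $b_0,\dots,b_m\perp x$, and let $\Delta=\operatorname{conv}(b_j)$.

We use the following from [BCL, Proposition 4.5, Lemmas 4.6 and 5.1]. The center $x$ is uniform. Given $x$, the density of $(\beta,b_0,\dots,b_m)$ is proportional to $\sin^{m^2-1}\beta\,\operatorname{vol}\Delta$. Finally,
$$\mathbb P(0\in\Delta,\ \beta\in d\beta)=(m+1)2^{1-m}c_m\sin^{m^2-1}\beta\,d\beta .$$

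The caps with no sample point in their interior correspond to the vertices $X=x/\cos\beta$ of $K$. Call such a cap *critical* if $0\in\Delta$. Thus $u$ is the intensity of the radii of critical caps.

A local maximum of $D$ with value below $\pi/2$ gives a local maximum of the norm on $K$. That point is a vertex lying in its own normal cone, so it comes from a critical cap.

For independent uniform $b_j\in S^{m-1}$ and a unit vector $e$, define
$$q(v)=\frac{\mathbb E[\operatorname{vol}\Delta\,\mathbf 1\{ve\in\Delta\}]}{\mathbb E[\operatorname{vol}\Delta\,\mathbf 1\{0\in\Delta\}]}.$$
Let $\mathcal N_X\subset S^m$ be the normal cone of $K$ at a vertex $X$, intersected with the sphere. For $e\perp x$, the point $y=x\cos\phi+e\sin\phi$ lies in $\mathcal N_X$ exactly when $\phi<\pi/2$ and $(\tan\phi\cot\beta)e\in\Delta$. Hence
$$\mathbb E\sum_X\int_{\mathcal N_X}F(\beta,\phi)\,d\sigma(y)=\int_0^{\pi/2}\!\!\int_0^{\pi/2}F(\beta,\phi)\,q(\tan\phi\cot\beta)\,d\lambda(\phi)\,u(\beta)\,d\beta. \tag{3}$$

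Let $\theta_r(\beta)$ be the probability that $D\le\beta$ on $B(x,r)$, given that $a_1,\dots,a_{m+1}$ determine a critical cap $B(x,\beta)$. Then
$$p=p_0+\int_\alpha^{\pi/2}\theta_\pi(\beta)u(\beta)\,d\beta. \tag{4}$$

**Lemma 5.** Each $\theta_r$ is nondecreasing. Consequently $(p-p_0)/U$ is nondecreasing in $\alpha$.

*Proof.* The conditional law of the $b_j$ does not depend on $\beta$. Each remaining point has a uniform direction from $x$. Its distance $\psi$ satisfies $H(\psi)=H(\beta)+E$, where $H=-\log(1-\lambda(\cdot))$ and $E$ is standard exponential.

Since $\sin^{m-1}$ is log-concave, $H$ is convex, so $0\le d\psi/d\beta\le1$. In this coupling, increasing $\beta$ by $t$ moves each point by at most $t$. Every new cap of radius $\beta+t$ therefore contains the corresponding old cap of radius $\beta$. The last assertion follows from (4). ∎

Put
$$\Lambda=n\lambda,\qquad g=m\cot\alpha,\qquad\gamma=g\Lambda,\qquad\zeta=\gamma\cot\alpha=\Lambda\kappa^2 .$$
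The derivative of $\sin^m\beta/(m\cos\beta)$ is $\sin^{m-1}\beta\,(1+\tan^2\beta/m)$. Also $c_m\asymp\sqrt m$. Thus, for $\kappa\ge1$,
$$\lambda\le\frac{c_m\sin^m\alpha}{m\cos\alpha}\le(1+\kappa^{-2})\lambda,\qquad \lambda\asymp\frac1\kappa\Big(1+\frac{\kappa^2}m\Big)^{-\frac{m-1}2}\le\frac C{\kappa^2}. \tag{5}$$

For the rest of this section, let $\kappa$ and $\Lambda/m$ be large. There is an absolute $c_0>0$ such that, for $|\beta-\alpha|\le c_0/g$,
$$\frac{\cot\beta}{\cot\alpha},\quad\frac{\lambda(\beta)}\lambda,\quad\frac{\lambda'(\beta)}{g\lambda},\quad\frac{-u'(\beta)}{\gamma u(\beta)},\quad\frac{u(\beta)}{\gamma U(\beta)}\quad\text{all lie in }[0.9,1.1]. \tag{6}$$
Indeed, $|(\log\cot)'(\alpha)|=g(1/m+\kappa^{-2})\le g$, and together with (5) this controls the first three ratios. The fourth follows from
$$-\frac{u'}u=\frac{(n-m-1)\lambda'(\beta)}{1-\lambda(\beta)}-(m^2-1)\cot\beta .$$
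The fifth follows by integration, because $u$ is log-concave. The same argument gives $\gamma U/u(\alpha)\to1$ as $\kappa,\Lambda/m\to\infty$.

By log-concavity, $u$ and $U$ continue to decay at rate at least $0.9\gamma$ to the right of this interval. Directly from the definitions, displaying the dependence on $n$,
$$U_{n+1}\le e^{-\lambda/2}U_n,\qquad p_0\le e^{-n/2}. \tag{7}$$

For $\tau<\beta<\pi/2$, put $\rho_\tau(\beta)=\arccos(\cos\beta/\cos\tau)$. Then $\langle X,y\rangle>1/\cos\tau$ exactly when $\phi<\rho_\tau(\beta)$. Let $S(\tau)$ be the mass of $u(\beta)\,d\beta\,d\lambda(\phi)$ on $\{\tau<\beta<\pi/2,\ \phi<\rho_\tau(\beta)\}$. Let $\nu_\tau$ be this measure normalized to have mass one.

**Lemma 6.** Let $|\tau-\alpha|\le c_0/(2g)$ and $t=\gamma(\beta-\tau)$. Then
$$t\le\zeta\rho_\tau(\beta)^2\le Ct\Big(1+\frac t{m\Lambda}\Big),\qquad S(\tau)\ge e^{-Cm}U(\tau)(m/\zeta)^{m/2},$$
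$$\nu_\tau(t>T)\le e^{Cm-T/4},\qquad\nu_\tau(\zeta\phi^2\le cm)\le e^{-m}.$$

*Proof.* The first claim follows from
$$(\beta-\tau)\tan\tau\le1-\cos\rho_\tau(\beta)\le(\beta-\tau)\tan\tau+(\beta-\tau)^2/2 .$$
Next, $\lambda(\phi)=e^{O(m)}\phi^m$ on $(0,\pi]$. The second claim follows because $S(\tau)\ge U(\tau+m/\gamma)\,\lambda(\sqrt{m/\zeta})$.

The density of $t$ is therefore at most $e^{Cm}(t/m)^{m/2}e^{t/(2\Lambda)-0.9t}\le e^{Cm-t/4}$. Finally, $\nu_\tau(\zeta\phi^2\le cm)\le U(\tau)\lambda(\sqrt{cm/\zeta})/S(\tau)\le e^{Cm}c^{m/2}$. ∎

## 3. A random simplex estimate

We will twice use the elementary bound
$$(1-P)e^{-x}+P\le e^{-x}(1+Pxe^x)\qquad(x\ge0,\ 0\le P\le1). \tag{8}$$

**Lemma 7.**

1. $q\le2^m$.
2. For $0\le v\le1/2$, $\ -vq'(v)\le Cm^2v^2q(v)$. Hence $q(v)\ge e^{-Cm^2v^2}$.
3. If $m\ge m_0$ and $mv^2\le c$, then $q(v)\le e^{-cm^2v^2}$.

*Proof.* (1) We have $m!\operatorname{vol}\Delta\le\sum_i|\det(b_j)_{j\ne i}|$, with equality if $0\in\Delta$. The right side is invariant under sign changes of the $b_j$. A fraction $2^{-m}$ of the sign choices gives $0\in\Delta$. This is the symmetrization used in [BCL].

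(2) Write $b_j=ve+r_j\omega_j$ with $|\omega_j|=1$ and $r_j>0$. Put $s_j=\langle e,\omega_j\rangle$ and $z=v/\sqrt{1-v^2}$. Then
$$r_j=\sqrt{1-v^2}\,e^{-\operatorname{arsinh}(zs_j)},\qquad db_j=r_j^{m-1}\big(1-v^2(1-s_j^2)\big)^{-1/2}d\omega_j .$$
Split $\Delta$ into $m+1$ simplices with apex $ve$. Exchangeability and the symmetry $\omega\mapsto-\omega$ give
$$q(v)=(1-v^2)^{(m^2+m-1)/2}\;\mathbb E_*\Big[\cosh F(z)\prod_{j=0}^m\big(1-v^2(1-s_j^2)\big)^{-1/2}\Big]. \tag{9}$$
Here $F(z)=\sum_jk_j\operatorname{arsinh}(zs_j)$, with $k_0=m-1$ and $k_j=m$ otherwise. The law $\mathbb P_*$ has density proportional to $|\det(\omega_1,\dots,\omega_m)|\,\mathbf 1\{0\in\operatorname{conv}(\omega_j)\}$.

The product in (9) increases with $v$. Moreover $zF'=F+O(m^2z^3)$ and $F\tanh F\ge0$. Differentiating (9) proves (2).

(3) In this part, $o(\cdot)$ refers to $m\to\infty$, uniformly for $mv^2\le1$. By (9),
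$$q(v)\le e^{-(1/2-o(1))m^2v^2}\,\mathbb E_*e^{z\sum k_js_j}.$$
Let $G$ be a standard Gaussian matrix with rows $G_0,\dots,G_m\in\mathbb R^m$. Reweight its law by $|\det(G_1,\dots,G_m)|\,\mathbf 1\{0\in\operatorname{conv}(G_j)\}$. The row directions then have law $\mathbb P_*$ and are independent of the row lengths, which are $\chi_m$ or $\chi_{m+1}$ variables.

Put $h_j=k_j/\mathbb E|G_j|=(1+o(1))\sqrt m$. Conditional Jensen gives
$$\mathbb E_*e^{z\sum k_js_j}\le\mathbb Ee^{z\langle h,Ge\rangle}.$$

Let $y\in\mathbb R^{m+1}$ be the nonnegative unit vector with $y^{\mathsf T}G=0$. The weight equals $y_0\det(G^{\mathsf T}G)^{1/2}$. Before reweighting, the null line is uniform, and given that line the columns are independent standard Gaussians in its orthogonal complement.

After reweighting, therefore, $y$ has density proportional to $y_0$ on the positive part of the sphere. Given $y$, the vector $Ge$ is rotation invariant in $y^\perp$ with length $\chi_{m+1}$. Since $\mathbb E\chi_{m+1}^{2j}\le(1+1/m)^j\,\mathbb E\chi_m^{2j}$,
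$$\mathbb E\big[e^{z\langle h,Ge\rangle}\mid y\big]\le\exp\Big(\frac{m+1}{2m}z^2\big(|h|^2-\langle h,y\rangle^2\big)\Big).$$
Consequently $q(v)\le e^{o(m^2v^2)}\,\mathbb E\exp(-mv^2\|y\|_1^2/2)$.

For uniform $y$, the mean of $\|y\|_1$ is $(1+o(1))\sqrt{2m/\pi}$. Our density relative to the uniform law is at most $C\sqrt m$. Lévy's inequality thus gives $\mathbb P(\|y\|_1^2<m/2)\le e^{-cm}$. Apply (8) with $x=m^2v^2/4$. ∎

## 4. Proof of Theorem 1(a)

Suppose that $\max D=D(x)=\beta\in(\alpha,\pi/2)$. Then $K$ is bounded, and its support function exceeds $1/\cos\alpha$ on the open cap of radius $\rho_\alpha(\beta)$ about $x$. By Lemma 5 and (3),
$$\theta_\pi(\alpha)S(\alpha)\le\int_\alpha^{\pi/2}\theta_\pi(\beta)\,\lambda(\rho_\alpha(\beta))\,u(\beta)\,d\beta\le S(\alpha)\int q(v)\,d\nu_\alpha,$$
where $v=\tan\phi\cot\beta$.

Take a small constant $c_1$. By Lemmas 6 and 7(1), the region $\gamma(\beta-\alpha)>c_1\Lambda$ contributes at most $e^{-c\Lambda}$ to the last integral. Elsewhere $mv^2\le Cc_1$ and $m^2v^2\asymp(m/\Lambda)\zeta\phi^2$, so Lemma 7(3) applies.

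With $x_0=cm^2/\Lambda$, Lemma 6 and (8) give, for large $m$ and $\Lambda/m$,
$$\theta_\pi(\alpha)\le(1-e^{-m})e^{-x_0}+e^{-m}+e^{-c\Lambda}\le e^{-x_0/2}.$$
Apply this bound at the radius $\alpha+c_0/g$, where $\kappa$ and $\Lambda$ change by bounded factors. By (4), (6) and Lemma 5,
$$p-p_0\le\big(e^{-cm^2/\Lambda}+e^{-c\Lambda}\big)U\le e^{-c'm^2/\Lambda}U.\qquad∎$$

## 5. The uncovered set splits into small clusters

From now on $\kappa$ is large, and $o(1)$ refers to $\kappa\to\infty$, **uniformly in $m\ge2$**. Put $k=m+\log\ell$. Sections 5–8 concern the *window* $|\Lambda-\Lambda_*|\le k$. Their estimates hold equally for $n\pm1$.

By (2), throughout the window
$$\Lambda=(1+o(1))m\ell,\qquad k=o(\Lambda),\qquad\Lambda\le e^k.$$
Since $U=(1+o(1))u(\alpha)/(n\lambda'(\alpha))$, we have
$$U=(1+o(1))\binom{n-1}m2^{1-m}\sin^{m(m-1)}\alpha\,(1-\lambda)^{n-m-1}.$$
By (5), its logarithm differs from that of the left side of (2), evaluated at $\Lambda$, by $O(m/\kappa^2+\Lambda\lambda)+o(1)$. Therefore
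$$\log U=-(1+o(1))(\Lambda-\Lambda_*)+o(m/\ell)+o(1). \tag{10}$$
In particular $|\log U|\le2k$.

Define
$$w=\frac k{g\Lambda_*},\quad\delta=\sqrt m\,w=\frac k{\kappa\Lambda_*},\quad r=A\delta,\quad R=e^{-Ak/m},$$
$$\alpha_0=\alpha-A_0w,\qquad\alpha_1=\alpha+Aw .$$
The absolute constant $A_0$ is chosen, using Lemma 6, so that
$$\nu_\tau(\beta>\tau+A_0w)\le e^{-k}. \tag{11}$$
We then choose a large absolute constant $A\ge A_0$, and finally $\kappa_0$. Until Step 1 of Section 6 is complete, $c$ and $C$ do not depend on $A$. Note that $gw=o(1)$, $r=o(1/\kappa)$ and $R\ge\kappa^{-1/2}$.

Let $V=\{D>\alpha\}$ and $\bar V=\{D>\alpha_0\}$. Call a set *separated* if its pairwise distances are at least $r$. Let $Z=Z_n$ and $\bar Z$ be the largest sizes of separated subsets of $V$ and $\bar V$. Thus $Z_n=0$ exactly when $N\le n$.

Let $\Pi$ be the largest number of ordered pairs at distance in $[r,R]$ within a separated subset of $\bar V$. Put
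$$\mathcal G=\{\Pi=0\},\qquad\mathcal H=\mathcal G\cap\{\max D\le\alpha_1\}.$$
Both events persist when points are added.

**Lemma 8.** For large $A$, each of
$$\mathbb E\Pi,\qquad\mathbb P(\mathcal H^c),\qquad\mathbb E[\bar Z\mathbf 1_{\mathcal H^c}],\qquad\mathbb P(V\cap B(y,R)\ne\emptyset)$$
is at most $e^{-cAk}$, and hence at most $e^{-10k}\le\Lambda^{-10}$.

*Proof.* **Smoothing.** For $a,y\in S^m$, put
$$z=(d(a,y)-\alpha_0)/w,\qquad F(a,y)=C_1e^{-|z|}-\max(-z,0).$$
Suppose $d(a,x)\ge\alpha_0$, and let $y$ be uniform at a fixed distance $\phi\le\delta$ from $x$. Then $\langle a,y\rangle$ is symmetric about $\langle a,x\rangle\cos\phi\le\cos\alpha_0$. So $z$ has a median $z_1\ge0$.

As a function of the direction of $y$, the variable $z$ is $\sqrt m$-Lipschitz. Lévy's inequality gives
$$\mathbb E\max(-z,0)\le\mathbb Ee^{-z}\le Ce^{-z_1},\qquad\mathbb Ee^{-|z|}\ge ce^{-z_1}.$$
Hence $\mathbb EF(a,y)\ge0$ for a suitable absolute $C_1$. Put $W(y)=\exp\sum_iF(a_i,y)$. By Jensen's inequality,
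$$x\in\bar V\quad\Longrightarrow\quad\int_{B(x,\delta)}W\,d\sigma\ge\lambda(\delta). \tag{12}$$

**Overlaps.** Let $\lambda\xi(\phi)$ be the measure of the intersection of two caps of radius $\alpha$ whose centers are at distance $\phi$. The projection of a uniform point onto a plane has a uniform angle, and its length exceeds $t$ with probability $(1-t^2)^{(m-1)/2}$. Hence
$$\lambda\xi(\phi)=\frac{\sin^{m-1}\alpha}\pi\int_{\phi/2}^{\pi/2}(1-\cot^2\alpha\tan^2t)_+^{(m-1)/2}\,dt .$$
By (5), $\sin^{m-1}\alpha\asymp\kappa\lambda$. The integrand is at least $1/2$ for $t\le1/(2\kappa)$ and is always at most $e^{-\kappa^2t^2/4}$. Thus
$$1-\xi(\phi)\ge c\min(\kappa\phi,1),\qquad\xi(\phi)\le Ce^{-\kappa^2\phi^2/16}. \tag{13}$$

**Moments.** We have $e^F\le\mathbf 1\{z>0\}+Ce^{-|z|}$. Log-concavity gives $\lambda'(\beta)\le2g\lambda e^{2g|\beta-\alpha_0|}$, so $n\int e^{-|z|}d\sigma(a)\le Ck$. Also $n(\lambda-\lambda(\alpha_0))\le Ck$. Therefore
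$$\mathbb EW(y)\le e^{Ck-\Lambda},\qquad\mathbb EW(y)W(y')\le e^{Ck-\Lambda(2-\xi(d(y,y')))}.$$
By (2), $e^{-\Lambda}\le e^{Ck}\delta^m$.

For a separated set, the caps in (12) are disjoint. Hence $\mathbb E\bar Z^2$ and $\mathbb E\Pi$ are bounded by
$$e^{Ck}\delta^{-m}\int e^{-\Lambda(1-\xi(\phi))}\phi^{m-1}\,d\phi,$$
with the integral over $[0,\pi]$ and $[r-2\delta,2R]$, respectively. We split it using (13).

* For $\phi\le1/\kappa$, substitute $\phi=t\delta$. The part $t\ge t_0$ contributes at most $e^{Ck}\int_{t_0}^\infty t^{m-1}e^{-ckt}dt\le e^{C'k-ckt_0/2}$.
* The range $1/\kappa\le\phi\le\ell/\kappa$ contributes at most $e^{Ck}(2\ell^2)^me^{-c\Lambda}\le e^{-Ak}$.
* For $\phi\ge\ell/\kappa$ we have $\Lambda\xi(\phi)\le m$. The part $\phi\le\phi_0$ contributes at most $e^{Ck}\phi_0^m$.

Thus $\mathbb E\bar Z^2\le e^{Ck}$ and $\mathbb P(\mathcal G^c)\le\mathbb E\Pi\le e^{(C-cA)k}$. Also
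$$\mathbb P(\max D>\alpha_1)\le p_0+U(\alpha_1)\le e^{(C-cA)k}.$$
Cauchy–Schwarz bounds the third quantity. By (12), the fourth is at most $\lambda(2R)\,\mathbb EW(y)/\lambda(\delta)\le e^{(C-A)k}$. ∎

On $\mathcal G$, the relation $d<r$ is an equivalence relation on $\bar V$. Its classes, the *clusters*, are more than $R$ apart, and $Z$ counts those that meet $V$.

Call the center of a critical cap $B(x,\beta)$ a *summit* if $D\le\beta$ on $B(x,r)$. The summits form a separated set, and their radii have intensity $\theta_ru$. On $\mathcal H$, each cluster contains exactly one summit, namely the maximizer of $D$ on it.

## 6. The expected number of clusters

Put $\mu_n=\mathbb EZ_n$ and $\varepsilon=k^2/\Lambda$. Note that $\varepsilon\le Cm/\ell+o(1)$ and $\varepsilon=o(k)$.

**Proposition 9.** In the window,
$$(1-o(1))\,e^{-C(\varepsilon+\sqrt\varepsilon)}\,U\le\mu_n\le(1+o(1))\,U.$$

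*Proof.* Counting summits gives $\theta_r(\alpha)U\le\mu_n\le U+e^{-10k}$. It remains to bound $\theta_r(\alpha)$ from below.

**Step 1: normalization.** Put $s=1/\cos\alpha_0$, $\rho=\rho_{\alpha_0}$ and $\rho_1=\rho(\alpha_1)$. By Lemma 6, $\rho_1^2\asymp Ak/\zeta$. Therefore
$$r\le\rho_1=o(1/\kappa),\qquad\kappa^2\rho_1^4\asymp r^2\asymp A^2\varepsilon/\zeta .$$
Define
$$\mathcal I(F)=\sum_{X:\ \alpha_0<\beta\le\alpha_1}\ \int_{\mathcal N_X\cap\{\phi<\rho(\beta)\}}F(\beta,\phi)\,d\sigma,\qquad I=\mathbb E\mathcal I(1).$$
On this domain, $v=\tan\phi\cot\beta$ satisfies $mv^2\le C\kappa^2\rho_1^2=o(1)$ and $m^2v^2\le CA\varepsilon$. By (3), (11) and Lemmas 6 and 7,
$$I\ge(1-e^{-k})e^{-CA\varepsilon}S(\alpha_0)\ge e^{-Ck}(m/\zeta)^{m/2}. \tag{14}$$

Normal cones have disjoint interiors, and a maximal separated subset of $\bar V$ is an $r$-net. So always $\mathcal I(1)\le\bar Z\lambda(2\rho_1)$. Also $\lambda(2\rho_1)\le e^{Ck}A^{m/2}(m/\zeta)^{m/2}$. For large $A$, Lemma 8 gives
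$$\mathbb E[\mathcal I(1)\mathbf 1_{\mathcal H^c}]\le e^{Ck-cAk}A^{m/2}I\le\Lambda^{-2}I. \tag{15}$$
Fix such an $A$. Constants may now depend on it.

**Step 2: a Green identity.** Work on $\mathcal H$. Let $h$ be the support function of the polytope $K$, and let $\Omega=\{y\in S^m:h(y)>s\}$. The set $\Omega$ is a union of caps of radius at most $\rho_1$ centered in $\bar V$. It therefore splits into pieces with disjoint closures, one for each cluster.

On one piece, let $X_*$ be the vertex belonging to the summit, and put $h_*(y)=\langle X_*,y\rangle\le h(y)$. The spherical Laplacian of $h_*$ is $-mh_*$. The function $h-s$ is Lipschitz and vanishes on the boundary of the piece. Hence, integrating over the piece,
$$\int\langle\nabla h,\nabla h_*\rangle=m\int(h-s)h_*\le m\int(h-s)h .$$
For $y\in\mathcal N_X$ in this piece, we have $\nabla h=X-hy$ almost everywhere. The vertex $X$ belongs to the same cluster, and $|X_*|\ge|X|$. Thus
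$$\langle\nabla h,\nabla h_*\rangle=\langle X,X_*\rangle-hh_*\ge|X|^2\cos r-h^2+h(h-h_*).$$

Write $h=|X|\cos\phi$ and $|X|=1/\cos\beta$, and define
$$J(\beta,\phi)=m(h-s)h-|X|^2\sin^2\phi .$$
Since $|X|\le2s$, summing over the pieces gives
$$\int_\Omega h(h-h_*)\,d\sigma\le\mathcal I(J)+2s^2r^2\,\mathcal I(1). \tag{16}$$

**Step 3: cancellation in the mean.** For fixed $\beta$,
$$J\sin^{m-1}\phi=\frac d{d\phi}\big[|X|(h-s)\sin^m\phi\big].$$
The bracket vanishes at $\phi=0$ and at $\phi=\rho(\beta)$. Integrate by parts over this interval and use Lemma 7(2):
$$\int Jq\,d\lambda=\int\frac{h(h-s)}{\cos^2\phi}\big(-vq'(v)\big)\,d\lambda\le C\kappa^2\rho_1^2\int\big(J+|X|^2\sin^2\phi\big)q\,d\lambda .$$
Since $\kappa\rho_1=o(1)$, the term containing $J$ can be absorbed on the left. This gives $\int Jq\,d\lambda\le Cs^2r^2\int q\,d\lambda$. By (3), $\mathbb E\mathcal I(J)\le Cs^2r^2I$.

Moreover $|J|\le Cms^2\rho_1^2\le C\Lambda s^2r^2$. So (15) and (16) imply
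$$\mathbb E\Big[\mathbf 1_{\mathcal H}\int_\Omega\frac{h-h_*}s\,d\sigma\Big]\le\frac{C\varepsilon}\zeta I,\qquad\mathbb E[\mathbf 1_{\mathcal H}\,\sigma(\Omega)]\ge(1-\Lambda^{-2})I. \tag{17}$$

**Step 4: conclusion.** Take $t=C_2(\varepsilon+\sqrt\varepsilon)=o(k)$, with $C_2$ large. By (17) and Markov's inequality,
$$\mathbb E\big[\mathbf 1_{\mathcal H}\,\sigma\{y\in\Omega:h-h_*\le st/\zeta\}\big]\ge(1-o(1))e^{-\sqrt\varepsilon}I .$$
Put $\tau=\alpha_0-2t/\gamma$. On the displayed set, $h_*>s(1-t/\zeta)\ge1/\cos\tau$ by (6). The set is therefore covered by the caps of radius $\rho_\tau(\beta)$ about the summits. By Lemma 5 and (11), their expected total measure is at most $S(\tau)(\theta_r(\alpha)+e^{-k})$.

To compare $S(\tau)$ with $S(\alpha_0)$, write
$$S(\tau)=\int_0^{\pi/2}U(\beta_\tau(\phi))\,d\lambda(\phi),\qquad\cos\beta_\tau(\phi)=\cos\tau\cos\phi .$$
We have $0\le\partial\beta_\tau/\partial\tau\le1$. Where $\beta_\tau\le\alpha$, (6) gives $U(\beta_\tau)\le e^{3t}U(\beta_{\alpha_0})$. By (11), the remaining part of the integral is at most $e^{-k}S(\tau)$. Hence $S(\tau)\le(1+o(1))e^{3t}S(\alpha_0)$.

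Together with (14), this yields $\theta_r(\alpha)+e^{-k}\ge(1-o(1))e^{-Ct}$. Since $t=o(k)$ and $k\to\infty$, the proposition follows. ∎

## 7. The rate at which clusters disappear

The error factor in Proposition 9 can be large. For the limit law we also need the following regularity in $n$.

**Proposition 10.** In the window, $\mu_n-\mu_{n+1}=(1+o(1))\lambda\mu_n$.

*Proof.* Let $a=a_{n+1}$. The decrease $Z_n-Z_{n+1}\ge0$ is at most the number of points of a fixed largest separated subset of $V$ that lie in $B(a,\alpha)$. Hence
$$\mathbb E_aZ_{n+1}\ge(1-\lambda)Z_n. \tag{18}$$

For the reverse bound, suppose that the first $n$ points satisfy $\mathcal H$. Each summit in $V$ is covered by the new cap with probability $\lambda$. Also $\mathbb E[Z_n\mathbf 1_{\mathcal H}]=(1-o(1))\mu_n$.

It suffices to show that only $o(\lambda\mu_n)$ clusters, in expectation, have their summit covered and still meet the new uncovered set. Such a cluster has a new summit $x'$. Put $T=\sqrt{\Lambda/k}\to\infty$ and $\alpha_2=\alpha_1+Tw$, so that $g(\alpha_2-\alpha)=o(1)$.

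**Case 1: $d(a,x')\le\alpha_2$.** Condition on a critical cap of the $n+1$ points with radius above $\alpha$. The number of sample points within $\alpha_2$ of its center is at most $m+1$ plus a binomial variable of mean at most $CTk$. By Chernoff's bound, its expected excess over $C'Tk$ is at most $e^{-Tk}$.

Sum over summits and use exchangeability of the $n+1$ points. The expected number of clusters in this case is at most
$$\frac{C'Tk\,\mu_{n+1}+e^{-Tk}U_{n+1}}{n+1}=O\Big(\frac{Tk}\Lambda\Big)\lambda\mu_n=o(\lambda\mu_n).$$

**Case 2: $d(a,x')>\alpha_2$.** List the local maxima of the old function $D$ in the cluster as $x_1,x_2,\dots$, in decreasing order of value. This finite list does not depend on $a$.

Near $x'$ the function $D$ is unchanged, so $x'=x_j$ for some $j\ge2$. For $i<j$, the new point must have lowered $D(x_i)$, so $d(a,x_i)\le\alpha_1$. Thus the decreasing sequence
$$Y_i=\min_{i'\le i}\langle a,x_{i'}\rangle$$
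jumps over the interval $[\cos\alpha_2,\cos\alpha_1)$. The length of this interval is $L\ge Tw\sin\alpha$.

Condition on $\psi=d(a,x_1)\le\alpha$. By (5), $\mathbb E[\cos\psi\mid\psi\le\alpha]\le2\cos\alpha$. At a cost of $2/T$ in conditional probability, we may therefore assume $\cos\psi\le T\cos\alpha$.

Each $Y_i$ is $(r\sin\alpha)$-Lipschitz in the direction of $a$ from $x_1$. Its standard deviation is thus $O(w\sin\alpha)=O(L/T)$. Furthermore,
$$0\le\mathbb E(Y_{i-1}-Y_i)\le\mathbb E|\langle a,x_i-x_1\rangle|\le r^2\cos\psi+\frac{r\sin\alpha}{\sqrt m}=o(L).$$
Since $Y_1\ge\cos\alpha$, either some $\mathbb EY_i$ is within $L/4$ of the midpoint of the interval, or the last one is above the midpoint. In both situations a jump forces one specified $Y_i$ to deviate from its mean by at least $L/4$. This has probability $O(T^{-2})$.

So Case 2 has probability $o(\lambda)$ for each cluster. ∎

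## 8. From the mean to the probability

Let $C_0$ be a large absolute constant. We use two standard inequalities [BLM, Theorems 3.1 and 6.6]. Let $F$ be a function of independent variables, and let $F^{(i)}$ be any function that does not depend on the $i$th variable. Then
$$\operatorname{Var}F\le\sum_i\mathbb E(F^{(i)}-F)^2,\qquad\operatorname{Ent}(e^{sF})\le\sum_i\mathbb E\big[e^{sF}\varphi(s(F^{(i)}-F))\big], \tag{19}$$
where $\varphi(x)=e^x-1-x$ and $\operatorname{Ent}Y=\mathbb E[Y\log Y]-\mathbb EY\log\mathbb EY$.

**Proposition 11.** Suppose $\kappa^2<C_0\log m$. In the window, $\log\mu_n\ge m/\ell$ implies $\mathbb P(N\le n)\le1/\Lambda$.

*Proof.* Here $R\ge e^{-2A}$, $\lambda\ge e^{-\kappa^2}$ and $n\le m^C$. By (13), $\xi(R)\le1/Q$ for some $Q=e^{c\kappa^2}$. Put $F_n=\log(Z_n+Q)$. The volume bound $Z_n\le1/\lambda(r/2)$ gives $F_n\le m^2$.

Suppose the first $n-1$ points satisfy $\mathcal G$, and write $Z=Z_{n-1}$. Choose one uncovered point from each of the $Z$ clusters. Let $Y$ of them be covered by the cap about $a=a_n$. Define $\Theta$ by $1-e^{-\Theta}=Y/(Z+Q)$. Then $0\le F_{n-1}-F_n\le\Theta$, and
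$$\mathbb E_a(1-e^{-\Theta})^2\le\lambda\frac{Z+Z^2/Q}{(Z+Q)^2}\le\frac\lambda Q.$$

If $\Theta>t\ge1$, then $Z\ge e^t/2$ and $Z-Y<e^{-t}Z$. A random subset of $j=\lfloor e^t/2\rfloor$ chosen points is then entirely covered with probability at least $1/2$.

On the other hand, let $x_1,\dots,x_j$ be fixed points with mutual distances at least $R$, and let $G$ be standard Gaussian. Sudakov's inequality gives $\mathbb E\max_i\langle G,x_i\rangle\ge c\sqrt{\log j}$. Gaussian concentration then gives $\mathbb P(\max_i\langle G,x_i\rangle\le0)\le j^{-c}$. This bounds the probability that one random cap covers all $j$ points. Hence $\mathbb P_a(\Theta>t)\le Ce^{-ct}$.

Split at $\Theta=C\kappa^2$ and use $\Theta\le(1+\Theta)(1-e^{-\Theta})$. We obtain
$$n\,\mathbb E_a\Theta^2\le C\Lambda\kappa^4/Q\le m/\kappa .$$
By Lemma 8, $nm^4\,\mathbb E[(Z_{n-1}+Q)\mathbf 1_{\mathcal G^c}]\le1$. By (18), $\mathbb Ee^{sF_{n-1}}\le2\,\mathbb Ee^{sF_n}$ for $0\le s\le1$. Since $\varphi(x)\le x^2e^x/2$ for $x\ge0$, (19) gives
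$$\operatorname{Var}F_n\le2m/\kappa,\qquad\operatorname{Ent}(e^{sF_n})\le2s^2(m/\kappa)\,\mathbb Ee^{sF_n}.$$

The second inequality says that the derivative of $s^{-1}\log\mathbb Ee^{sF_n}$ is at most $2m/\kappa$. Integrating over $(0,1]$ (Herbst's argument) gives
$$\mathbb EF_n\ge\log\mu_n-2m/\kappa\ge\log Q+m/(2\ell).$$
By Chebyshev's inequality, $\mathbb P(Z_n=0)\le8\ell^2/(m\kappa)\le1/\Lambda$. ∎

**Proposition 12.** Suppose $\kappa^2\ge C_0\log m$. In the window,
$$|\mathbb P(N\le n)-e^{-\mu_n}|\le C\Lambda_*^{-3}.$$
To the left of the window, $\mathbb P(N\le n)\le C\Lambda_*^{-3}$.

*Proof.* We first check that $\xi_0:=\xi(R/3)+\lambda\le\Lambda^{-6}$. If $m\ge\log\ell$, then $R\ge e^{-2A}$. Otherwise $\Lambda\le\ell^2$, while $\kappa R\ge\sqrt\kappa$. In both cases (13) bounds $\xi(R/3)$ as required. Also, (5) gives $\lambda\le C\kappa^{-1}e^{-c\min(\kappa^2,m)}\le C\kappa^{-1}m^{-6}$.

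Assume for now that $\mu_n\le\Lambda_*$. By (19),
$$\operatorname{Var}Z_n\le\Lambda\,\mathbb E\big[Z_{n-1}+\Pi_{n-1}+\xi_0Z_{n-1}^2\big].$$
By (18), $\mu_{n-1}\le2\mu_n$ and $\mathbb EZ_{n-1}^2\le2\,\mathbb EZ_n^2$. Consequently $\mathbb EZ_{n-1}^2\le C\Lambda^2$.

Fix a dense sequence $(z_j)$ in $S^m$. On $\mathcal G$, the *leader* of a cluster meeting $V$ is the first $z_j$ in its intersection with $V$. Off $\mathcal G$ there are no leaders.

Let $I_j$ indicate that $z_j$ is a leader, and put $M=\sum_jI_j=Z\mathbf 1_{\mathcal G}$. Let $M_j$ count the leaders outside $B(z_j,R/2)$. For $0\le t\le1$, the function $P(t)=\mathbb Et^M$ satisfies
$$P'(t)=\sum_j\mathbb E[I_jt^{M_j}],\qquad|\mathbb Et^{M_j}-P(t)|\le\Lambda^{-10}, \tag{20}$$
where the second bound comes from Lemma 8.

The Doob martingale decomposition gives
$$\operatorname{Cov}(I_j,t^{M_j})=\sum_{i=1}^n\mathbb E\operatorname{Cov}_a\big(I_j(\eta\cup a),\,t^{M_j(\eta'\cup a)}\big).$$
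In the $i$th term, $\eta$ and $\eta'$ are samples of size $n-1$ that share $i-1$ points and are otherwise independent. Write $\partial$ for the change caused by adding $a$. The inner covariance has absolute value at most
$$\mathbb E_a\big[|\partial I_j(\eta)|\,\mathbf 1\{\partial M_j(\eta')\ne0\}\big]+\mathbb E_a|\partial I_j(\eta)|\;\mathbb P_a(\partial M_j(\eta')\ne0). \tag{21}$$

We claim that always $\mathbb E_a\sum_j|\partial I_j(\eta)|\le2\lambda Z(\eta)$. On $\mathcal G$, a leader changes only if it is covered, and this alters at most two indicators. Off $\mathcal G$, leaders appear only if the new cap contains a point of one fixed violating pair, and at most $Z(\eta)$ appear.

So the sum of (21) over $j$ is always at most $4\lambda Z(\eta)$. Suppose now that both $\eta$ and $\eta'$ satisfy $\mathcal G$. A simultaneous change of $I_j(\eta)$ and $M_j(\eta')$ requires covering a leader of $\eta$ and a leader of $\eta'$ at distance at least $R/2-2r\ge R/3$. The sum is then at most $2\lambda\xi_0Z(\eta)Z(\eta')$.

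By Cauchy–Schwarz,
$$\sum_j|\operatorname{Cov}(I_j,t^{M_j})|\le2\Lambda\xi_0\,\mathbb EZ_{n-1}^2+4\Lambda\big(2\,\mathbb P(\mathcal G^c)\,\mathbb EZ_{n-1}^2\big)^{1/2}\le C\Lambda^{-3}.$$
With (20), this gives $|P'-(\mathbb EM)P|\le C\Lambda^{-3}$. Integrating $(e^{-t\,\mathbb EM}P)'$ over $[0,1]$ yields $|P(0)-e^{-\mathbb EM}|\le C\Lambda^{-3}$. Lemma 8 lets us replace $M$ by $Z_n$.

Finally, let $n_-$ be the least $n$ in the window with $\mu_n\le\Lambda_*$. By (10), Proposition 9 and (18), $\mu_{n_-}\ge\Lambda_*^{1/2}$. For $n<n_-$, both $\mathbb P(N\le n)$ and $e^{-\mu_n}$ are therefore $O(\Lambda_*^{-3})$, by monotonicity. ∎

## 9. Completion of the proofs

**Theorem 2.** Put $n_1=\lfloor(\Lambda_*-C_3m/\ell-C_3)/\lambda\rfloor$, with $C_3$ large. For large $\kappa$ it lies in the window. By (10) and Proposition 9, every $n\le n_1$ in the window satisfies
$$\log\mu_n\ge m/\ell+1+\lambda(n_1-n)/2 .$$
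In either regime, Proposition 11 or 12 gives
$$\mathbb P(N\le n_1)\le\tfrac14,\qquad\lambda\sum_{n<n_1}\mathbb P(N\le n)\le C. \tag{22}$$
Thus $\lambda\,\mathbb EN\ge\lambda n_1-C$, which is the lower bound.

By (1), (7) and (10),
$$\lambda\sum_{n\lambda>\Lambda_*+k}p(n,\alpha)=o(1). \tag{23}$$
Within the window, $p\le p_0+Ce^{-c_4m/\ell}U$ for some absolute $c_4>0$. This is Theorem 1(a) for $m\ge m_0$, and follows from (1) otherwise.

Put $n_2=\lceil(\Lambda_*-c_4m/(2\ell))/\lambda\rceil$. By (10), $e^{-c_4m/\ell}U_{n_2}\le C$. Then (7) and (23) give $\lambda\sum_{n\ge n_2}p(n,\alpha)\le C$. Hence $\lambda\,\mathbb EN\le\lambda n_2+C$. ∎

**Theorem 1(b).** Suppose $p(n,\alpha)<1/2$. By continuity there is $\alpha'<\alpha$ with $p(n,\alpha')=1/2$. Its parameter $\ell'$ is at least $\ell$.

By (22) at the radius $\alpha'$, we have $n>n_1(\alpha')$. Then (7) and (10) give $p_0\le1/4$ and $U(\alpha')\le Ce^{Cm/\ell}$. By Lemma 5,
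$$\frac{p(n,\alpha)-p_0}{U(\alpha)}\ge\frac{1/4}{U(\alpha')}\ge ce^{-Cm/\ell}.\qquad∎$$

**Theorem 3.** Let $n_0$ be the least $n$ in the window with $\mu_n\le1$. By (10) and Proposition 9, $\lambda n_0=\Lambda_*+o(k)$. By Proposition 10, throughout the window,
$$\log\mu_n=-(1+o(1))\lambda(n-n_0)+o(1).$$
Proposition 12 now gives $\lambda(N-n_0)\Rightarrow\mathsf G$.

These variables are uniformly integrable. For the left tail use Proposition 12, whose errors sum, after multiplication by $\lambda$, to $O(\Lambda_*^{-2})$. For the right tail use $\mathbb P(N>n)\le\mu_n$ and (23). So the means converge, which proves the first assertion.

If $m/\ell\to0$, then $\varepsilon\to0$. By (10) and Proposition 9, $\lambda n_0=\Lambda_*+o(1)$.

Conversely, suppose $m/\ell$ is bounded away from zero along a subsequence. Then $m\to\infty$ along it. By Theorem 1(a) and (10), there is $\vartheta<1$ such that, for every $t$,
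$$\limsup\mathbb P(\lambda N-\Lambda_*>t)\le\vartheta e^{-t}.$$
For large $t$ this is smaller than $\mathbb P(\mathsf G>t)$. ∎

**Corollary 4.** We have $c_m=\sqrt{m/(2\pi)}\,(1+O(1/m))$. By Stirling's formula and (2), $L_*=\Lambda_*/m$ satisfies
$$L_*=\ell+\log L_*+1+\tfrac12\log\tfrac\pi2+O\Big(\frac{\log m}m\Big).$$
Hence $\Lambda_*=mf(\ell)+O(m/\ell+\log m)$. Part (a) follows from Theorems 2 and 3 with $\ell=\frac12\log m+\log\cot\alpha$.

For (b), take $a_i=-G_i/|G_i|$. With probability tending to one, $|G_i|/\sqrt m\to1$ uniformly in $i\le n$. Feasibility is therefore sandwiched between two noncoverage events whose parameters $\sqrt m\cot\alpha$ tend to $\kappa$. For both, $\lambda\to\Phi(-\kappa)$. Proposition 11 at $n_1$ proves the feasible assertion. The infeasible assertion follows from (1), (7) and (10). ∎
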